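# The One-Shot Rate-Distortion-Perception Function of Gaussian Vector Sources up to a Vanishing Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian et al. computed the information rate-distortion-perception (RDP) function $R=R(D,P)$ of a Gaussian vector source by generalized reverse water-filling. They placed the operational one-shot function $R^o$ between $R$ and $R+\log(R+1)+5$. This paper determines $R^o$ up to a term that vanishes as the dimension $L$ grows:
$$R^o=R+\frac12\log\Big(\pi\sum_{\ell=1}^L\big(1-\gamma_\ell^2/\lambda_\ell^2\big)\Big)-\gamma_{\rm E}+\kappa+o(1).$$
Here $\lambda_\ell$ are the eigenvalues, $\gamma_\ell$ are the water levels, and $\gamma_{\rm E}$ is Euler's constant. The term $\kappa$ is the value of an explicit convex program. It is below $0.0037$ nats, and it vanishes exactly when the perception multiplier does. The result holds for the Kullback-Leibler (KL) and Wasserstein-2 metrics at every perception level. It is uniform over all covariance matrices with bounded component rates and total rate of order $L$. We also obtain the constant term for blocks of independent source vectors, under both joint and per-letter perception constraints.

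## I. Introduction

The RDP function of Blau and Michaeli [2] adds to Shannon's problem a constraint on the distance between the laws of the source and the reconstruction. Theis and Wagner [3] gave it an operational meaning through the strong functional representation lemma [4]. The scalar Gaussian case was solved in [5]. Qian et al. [1] solved the vector case and bounded the one-shot function by
$$R\le R^o\le R+\log(R+1)+5.\tag{1}$$
Their characterization has since been extended to limited common randomness [6], [7], again at the first order.

Finer results are known for memoryless problems. Without a perception constraint, the $\log n$ term of the redundancy is studied in [8] and, for general alphabets, in [9]. Sriramu and Wagner [10] simulate $n$ uses of a channel with redundancy at most $(\frac12+o(1))\log n$, which halves the gap in (1) for independent blocks. These results do not give the constant term. In high-resolution quantization, Zador's sphere and random-coding bounds [11] differ in that term by $1-\gamma_{\rm E}$ nats.

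This paper finds the constant term in the model of [1]. The source is a single vector, and its eigenvalues may all be different. The constant is governed by a second Gaussian RDP problem, whose source is the fluctuation of the energies of the components.

The converse shows that no codebook covers the source space more efficiently than a Poisson codebook. The closest earlier result of this type is due to Hoehner and Kur [12]. They use Šidák's inequality for $e^{o(\sqrt d)}$ antipodal caps in dimension $d$. We have exponentially many cells and no symmetry, so we localize the source and apply Plackett's interpolation formula [13]. Our codes combine Poisson codebooks, as in [4], with a transport step that makes the output law exact. A fallback code uses the idea from [10] of sending the quantized information density first.

Section II gives the model, and Section III recalls the solution of [1]. Section IV states the results, which are proved in the appendices.

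*Notation:* Logarithms are natural. The standard Gaussian measure on $\mathbb R^L$ is $\mathsf G$. Products and squares of vectors are taken coordinatewise. The letters $c,C$ stand for positive constants independent of $L$.

## II. System Model and Preliminaries

Let $X\sim\mathcal N(0,\Sigma)$, where $\Sigma=\Theta^T\mathrm{diag}(\lambda_1,\dots,\lambda_L)\Theta\succ0$ and $\Theta$ is orthogonal. A code consists of common randomness $K$ independent of $X$, a message $M$ computed from $(X,K)$, and a reconstruction $\hat X$ computed from $(M,K)$. For each value of $K$, the messages form a prefix-free set of binary strings. The length $|M|$ is measured in nats, so each bit counts $\log2$. The perception metric $\phi(P_X,P_{\hat X})$ is either $D(P_{\hat X}\|P_X)$ or $W_2^2(P_X,P_{\hat X})$.

**Definition 1 (One-Shot and Information RDP Functions).** $R^o(D,P)$ is the infimum of $\mathbb E|M|$ over codes with $\mathbb E\|X-\hat X\|^2\le D$ and $\phi(P_X,P_{\hat X})\le P$. The function $R(D,P)$ is the infimum of $I(X;\hat X)$ over channels that meet the same constraints.

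**Definition 2 (Block RDP Functions).** Let $X^n$ consist of $n$ independent copies of $X$. Then $R_n^{\rm joint}(D,P)$ is the one-shot function of $X^n$ at $(nD,nP)$. The function $R_n^{\rm marg}(D,P)$ is defined in the same way, with the per-letter constraint $\sum_t\phi(P_X,P_{\hat X_t})\le nP$ of [1].

We assume $D>0$ and $R(D,P)>0$ throughout.

## III. Generalized Reverse Water-Filling

**Theorem 1 ([1, Ths. 3 and 5]).** $R(D,P)$ is the minimum of $\frac12\sum_\ell\log(\lambda_\ell/\gamma_\ell)$ over $0<\gamma_\ell\le\lambda_\ell$ and $\hat\lambda_\ell\ge0$, subject to
$$\sum_\ell\Big(\lambda_\ell-2\sqrt{\hat\lambda_\ell(\lambda_\ell-\gamma_\ell)}+\hat\lambda_\ell\Big)\le D,\qquad \sum_\ell P_\ell\le P,$$
where $P_\ell=\phi(\mathcal N(0,\lambda_\ell),\mathcal N(0,\hat\lambda_\ell))$.

Fix an optimal solution with multipliers $\nu_1>0$ and $\nu_2\ge0$. Define
$$r_\ell=\rho_\ell^2=1-\frac{\gamma_\ell}{\lambda_\ell},\qquad s_\ell=\sqrt{\frac{\hat\lambda_\ell}{\lambda_\ell}},\qquad \omega(r)=\frac{\sqrt r}{2(1-r)},\qquad\omega_\ell=\omega(r_\ell).$$
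For the KL metric, put $\nu=\nu_2$ and $e_\ell=(1-s_\ell^2)/2$. For the Wasserstein metric, put $\nu=\nu_2/\nu_1$ and $e_\ell=\omega_\ell(1-s_\ell)$.

By [1, Ths. 4 and 6, Cor. 1], the distortion constraint is tight, $\nu_1\lambda_\ell s_\ell=\omega_\ell$, and one of three cases holds.

1. $\nu=0$. Then $\gamma_\ell=\min\{\lambda_\ell,1/(2\nu_1)\}$ and $s_\ell=\rho_\ell$.
2. $0<\nu<\infty$. Then all $r_\ell>0$, $\sum_\ell P_\ell=P$, and
$$\nu e_\ell=\omega_\ell(s_\ell-\rho_\ell).\tag2$$
3. $P=0$. Then all $r_\ell>0$ and $s_\ell=1$, and we set $\nu=\infty$.

In all cases $\rho_\ell\le s_\ell\le1$. Hence $\gamma_\ell\le1/(2\nu_1)$, and the distortion of component $\ell$ is $\gamma_\ell+\lambda_\ell(s_\ell-\rho_\ell)^2\le2\gamma_\ell$. It follows that
$$\nu_1\le L/D,\qquad \omega_\ell\le\lambda_\ell L/D.\tag3$$

## IV. One-Shot Rate-Distortion-Perception Function

### A. The Correction Term

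Let
$$V=\frac12\sum_\ell\Big(1-\frac{\gamma_\ell^2}{\lambda_\ell^2}\Big)=\sum_\ell\Big(r_\ell-\frac{r_\ell^2}2\Big),\qquad V_0=\sum_\ell\frac{r_\ell}{1+r_\ell}.$$
Let $r^{(1)},\dots,r^{(k)}$ be the distinct positive values among the $r_\ell$, with multiplicities $n_g$. Put $\mathsf r=\mathrm{diag}(r^{(g)})$, $\Gamma=I-\mathsf r^2$ and $a_g=\sqrt{n_g/2}\;r^{(g)}/(1+r^{(g)})$.

Consider nondegenerate zero-mean Gaussian laws $\pi$ of $(\xi,\eta)\in\mathbb R^k\times\mathbb R^k$ with $\mathrm{cov}(\xi)=I$. Define
$$J_0(\pi)=D\big(\pi_{\xi|\eta}\,\|\,\mathcal N(\mathsf r\eta,\Gamma)\,|\,\pi_\eta\big)+\frac{\mathrm{Var}(a^T\xi\,|\,\eta)}{2V_0}-\frac12\log\frac V{V_0},\tag4$$
$$\Psi(\pi)=\begin{cases}D(\pi_\eta\|\mathcal N(0,I))&\text{(KL)},\\ \frac12\min\mathbb E\sum_g\omega(r^{(g)})(\eta_g-\xi_g')^2&\text{(Wasserstein)}.\end{cases}\tag5$$
The minimum is over couplings of $\eta$ with $\xi'\sim\mathcal N(0,I)$. With the convention $\infty\cdot0=0$, set
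$$\kappa=\inf_\pi\{J_0(\pi)+\nu\Psi(\pi)\}.\tag6$$

**Proposition 1.** The program (6) is convex in the covariance matrix of $\pi$, and
$$0\le\kappa\le\tfrac12\big(\tfrac18-\log\tfrac98\big)<0.0037 .$$
Moreover, $\kappa=0$ if and only if $\nu=0$.

The proof is in Appendix A.

### B. Sources with Arbitrary Covariance

**Theorem 2.** For every $A>1$ there is a sequence $\epsilon_A(L)\to0$ with the following property. For either metric, every $\Sigma\succ0$, and every $D>0$ and $P\in[0,\infty]$ such that
$$\max_\ell\lambda_\ell\le AD/L,\qquad R(D,P)\ge L/A,\tag7$$
we have
$$\Big|R^o(D,P)-R(D,P)-\tfrac12\log(2\pi V)+\gamma_{\rm E}-\kappa\Big|\le\epsilon_A(L).$$

The proof occupies Appendices B–E.

As an example, take $L$ samples of a stationary Gaussian process with bounded spectral density, and fix a per-sample distortion below the variance. Since $R\ge\frac12\sum r_\ell\ge(\mathrm{tr}\,\Sigma-D)/(2\max\lambda_\ell)$, condition (7) holds for every $P$.

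Some lower bound on the rate is necessary, even when $V\to\infty$.

**Proposition 2 (Low-Rate Compression).** Let $\Sigma=I$, $P=\infty$ and $D=L(1-r)$, where $Lr\to\infty$ and $Lr^2\log L\to0$. Then $V\to\infty$, but $R^o-R\to0$.

*Proof:* Let $r'=\sqrt{(\log L)/L}$ and $p=r/r'$. With probability $p$, decided by $K$, use the code behind (1) at distortion $L(1-r')$. Otherwise send nothing and output $0$. The distortion is $D$. The mean length is at most $Lr/2+O(p\log L)\le R+o(1)$. ∎

### C. Block Coding

**Theorem 3.** Fix any Gaussian vector source, either metric, and any $(D,P)$ with $D>0$ and $R(D,P)>0$. As $n\to\infty$,
$$R_n^{\rm joint}(D,P)=nR(D,P)+\tfrac12\log(2\pi nV)-\gamma_{\rm E}+\kappa+o(1),$$
$$R_n^{\rm marg}(D,P)=nR(D,P)+\tfrac12\log(2\pi nV)-\gamma_{\rm E}+o(1).$$

The proof is in Appendix F.

### D. Perceptually Perfect Reconstruction

When $P=0$, the ratios that enter $V$ are $\gamma_\ell/\lambda_\ell=2/(1+\sqrt{1+16\nu_1^2\lambda_\ell^2})$ by [1, Cor. 1]. The two metrics give the same $\kappa$, and it is positive. Thus reproducing the law of the whole block costs strictly more than reproducing the law of each letter. In the limit, the difference is below $0.0037$ nats for the entire block.

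## V. Conclusions

The water-filling solution determines the one-shot RDP function up to $o(1)$, through the quantities $V$ and $\kappa$. Our proof gives no rate for $\epsilon_A(L)$. It does not cover the rates between those of Proposition 2 and Theorem 2, and we do not know whether the first condition in (7) can be removed.

## Appendix A. Proof of Proposition 1

Let $S=\mathrm{cov}(\xi|\eta)$ and $\|z\|_{\Gamma^{-1}}^2=z^T\Gamma^{-1}z$. Then
$$2J_0=\big[-\log\det S+a^TSa/V_0\big]+\mathbb E\|\xi-\mathsf r\eta\|^2_{\Gamma^{-1}}+\text{const}.\tag8$$
Since $\|a\|^2\le V_0$, the bracket is convex and nonincreasing on $0\prec S\preceq I$. The Schur complement $S$ is concave in the joint covariance, and $\Psi$ is convex in $\mathrm{cov}(\eta)$. This proves convexity.

Direct calculation gives $V=V_0+a^T\Gamma a$. With $S_0=(\Gamma^{-1}+aa^T/V_0)^{-1}=\Gamma-\Gamma aa^T\Gamma/V$, we get
$$J_0=D(\mathcal N(0,S)\|\mathcal N(0,S_0))+\tfrac12\mathbb E\|\mathbb E[\xi|\eta]-\mathsf r\eta\|^2_{\Gamma^{-1}}\ge0.$$
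Equality holds for the law $\pi_0$ with
$$\xi|\eta\sim\mathcal N(\mathsf r\eta,S_0),\qquad \mathrm{cov}(\eta)=I+zz^T,\qquad z=\mathsf r^{-1}\Gamma a/\sqrt V.\tag9$$
So $\kappa=0$ when $\nu=0$. If $\nu>0$ and $\kappa=0$, then along a minimizing sequence $\mathrm{cov}(\eta)\to I$ and $I=\mathrm{cov}(\xi)\to\mathsf r^2+S_0$. This is false because $S_0\ne\Gamma$.

Finally, take $\eta\sim\mathcal N(0,I)$ and $\xi|\eta\sim\mathcal N(\mathsf r\eta,\Gamma)$. Then $\Psi=0$ and $J_0=\frac12(t-\log(1+t))$, where $t=a^T\Gamma a/V_0\le\max_r r(1-r)/2=1/8$. ∎

## Appendix B. Reduction of Theorem 2 to a Limiting Problem

### A. The Information Density

Order the components so that $r_1\le\dots\le r_L$. By (3) and (7), there is $\bar r<1$, depending only on $A$, such that
$$r_L<\bar r,\qquad \textstyle\sum_\ell r_\ell^2\ge cL.\tag{10}$$
Let $x_\ell=(\Theta X)_\ell/\sqrt{\lambda_\ell}$, so that $x\sim\mathsf G$. If $r_\ell>0$, put $u_\ell=(\Theta\hat X)_\ell/\hat\lambda_\ell^{1/2}$ and $y_\ell=\rho_\ell u_\ell$. If $r_\ell=0$, put $y_\ell=2\nu_1\sqrt{\lambda_\ell}(\Theta\hat X)_\ell$. Define
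$$Q_y=\mathcal N(y,\mathrm{diag}(1-r_\ell)),\qquad \iota(x;y)=\log\frac{dQ_y}{d\mathsf G}(x).$$
In particular,
$$\iota(x;\rho u)=R+\sum_\ell\omega_\ell\big(2x_\ell u_\ell-\rho_\ell x_\ell^2-\rho_\ell u_\ell^2\big),\tag{11}$$
which is symmetric in $x$ and $u$.

Let $\bar D$ be the distortion of a code. Expanding the squares and using $\nu_1\lambda_\ell s_\ell=\omega_\ell$ gives
$$\mathbb E|M|-R+\nu_1(\bar D-D)\ge\mathbb E\big[|M|-\iota(x;y)\big]+\sum_{\ell:r_\ell>0}\omega_\ell(s_\ell-\rho_\ell)(\mathbb Eu_\ell^2-1).\tag{12}$$
A component with $r_\ell=0$ contributes the slack $\big(\frac1{4\nu_1\lambda_\ell}-\frac12\big)\mathbb Ey_\ell^2\ge0$. Thus (12) is an equality when such components are reconstructed as zero.

Under that same condition, the perception loss satisfies
$$\sigma\Big(\phi-\sum_\ell P_\ell\Big)=\Phi(P_u)-\sum_\ell e_\ell(\mathbb Eu_\ell^2-1)\tag{13}$$
whenever $\sum P_\ell<\infty$. For KL, $\sigma=1$ and $\Phi(P_u)=D(P_u\|\mathsf G)$. For Wasserstein, $\sigma=\nu_1$ and $\Phi(P_u)=\min\mathbb E\sum\omega_\ell(u_\ell-x'_\ell)^2$ over couplings with $x'\sim\mathsf G$. The first identity follows by inserting the density of $\mathcal N(0,\mathrm{diag}(\hat\lambda_\ell))$, and the second by expanding the transport cost.

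For a codeword $y$ of length $b$, write
$$\beta=(b-R)/\sqrt L,\qquad T=b-\iota(x;y)-\tfrac12\log L.$$
By (2), (12) and (13), every feasible code satisfies
$$\mathbb E|M|-R-\tfrac12\log L\ge\mathbb ET+\nu\Phi(P_u),\tag{14}$$
where the last term is absent if $\nu=0$ or $P=0$.

### B. The Limiting Model

Consider a sequence of instances satisfying (7), with $L\to\infty$. From now on, $\nu_L$ is the parameter of the instance. Assume that $\nu_L\to\nu\in[0,\infty]$ and that $\mu_L=\frac1L\sum\delta_{r_\ell}$ converges weakly to $\mu$. Put
$$v=\int\Big(r-\frac{r^2}2\Big)d\mu,\qquad v_0=\int\frac r{1+r}\,d\mu,\qquad a(r)=\frac r{\sqrt2(1+r)}.$$

Let $\mathbb F$ consist of the functions $f=r\varphi(r)$, where $\varphi$ is piecewise $C^1$ on $[0,\bar r]$ and has no jump at an atom of $\mu$. This space is dense in $H=L^2((0,\bar r],\mu)$. Define
$$\xi_f(x)=\frac1{\sqrt{2L}}\sum_\ell f(r_\ell)(x_\ell^2-1),\qquad\eta_f(y)=\frac1{\sqrt{2L}}\sum_\ell\varphi(r_\ell)(y_\ell^2-r_\ell).$$

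Under the law $P^*$, let $\xi$ and $\eta$ be jointly Gaussian fields indexed by $H$. Each is standard, meaning zero-mean with covariance $\langle f,f'\rangle$, and $\mathrm{cov}(\xi_f,\eta_{f'})=\langle f,rf'\rangle$. Given $\eta$, the field $\xi_f$ has mean $\eta_{rf}$ and covariance $\langle f,(1-r^2)f'\rangle$. The symbol $\mathbb E^*[\cdot|\eta]$ always refers to this Gaussian kernel, and $\mathbb E^*[\cdot|\xi]$ to the symmetric one. Let $p=p(\beta|\xi,\eta)$ be the density of $\mathcal N(\xi_a+\eta_a,v_0)$.

A *cylinder function* is a continuous function of finitely many $\xi_f,\eta_f$ with $f\in\mathbb F$, and possibly of $\beta$ and $T$. We evaluate it at $(x,y)$ through the statistics above.

Fix nested partitions $\mathcal P_k$ of $[\epsilon_k,\bar r]$ into intervals, called *bands*. Require that no endpoint be an atom, that $\epsilon_k\to0$, and that the mesh be $o(\epsilon_k)$. For a band $g$ with $\mu(g)>0$, let $\eta_g$ be the field at $1_g/\sqrt{\mu(g)}$. Bands of measure zero are ignored. Define $\Psi_k$ by (5) for the vector $(\eta_g)_{g\in\mathcal P_k}$, with weights $\min_g\omega$. These numbers increase to a limit $\Psi$.

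Define $J_0$ by (4), with $P^*_{\xi|\eta},\xi_a,v,v_0$ in place of $\mathcal N(\mathsf r\eta,\Gamma),a^T\xi,V,V_0$. Call $\pi$ *admissible* if it is zero-mean Gaussian, $\xi$ is standard under $\pi$, and $D(\pi\|P^*)<\infty$. Let $\kappa(\mu,\nu)$ be the infimum of $J=J_0+\nu\Psi$ over admissible laws.

The quantity $\kappa(\mu_L,\nu_L)$ is exactly (6). The law (9) also makes sense in $H$, with $z=(1-r)/\sqrt{2v}$. It is admissible and has $J_0=0$.

**Proposition 3.** Along such a sequence,
$$R^o-R-\tfrac12\log(2\pi vL)+\gamma_{\rm E}\to\kappa(\mu,\nu).$$

Appendices D and E prove this. We now deduce Theorem 2. By compactness, and since $V/L\to v$, it suffices to show that $\kappa(\mu_L,\nu_L)\to\kappa(\mu,\nu)$.

The $n$-fold product of an instance, at $(nD,nP)$, satisfies (7) and has the same $\mu_L$ and $\nu_L$. Apply Proposition 3 to these products with $n\to\infty$. For some $n=n_L$, the left side for the product is then within $1/L$ of $\kappa(\mu_L,\nu_L)$. Apply Proposition 3 again, now to the sequence of $n_L$-fold products. This gives the required convergence.

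## Appendix C. Three Gaussian Estimates

Let $\|z\|_*=L^{-1/2}\max_m|\sum_{\ell\le m}z_\ell|$. Summation by parts gives $|\eta_f(y)|\le C_f\|y^2-r\|_*$. Call a codeword *$B$-bounded* if $\|y^2-r\|_*+|\beta|\le B$.

**Lemma 1.** Let $\mathcal I$ be any interval of length one.

(a) $Q_y(\iota\in\mathcal I)\le C/\sqrt L$.

(b) Let $N=\|x^2-1-(y^2-r)\|_*+|\iota-\mathbb E_{Q_y}\iota|/\sqrt L$. Then
$$Q_y(\iota\in\mathcal I,\ N>t)\le \frac{C(1+\|y^2-r\|_*)}{t^2\sqrt L}.$$

(c) Let $\theta$ be a bounded cylinder function with bounded support in $T$. Uniformly over $B$-bounded codewords,
$$\sqrt L\,\mathbb E_{Q_y}\theta=\mathbb E^*\Big[p\int\theta\,dT\,\Big|\,\eta\Big]+o(1).$$

*Proof:* Write $x=y+\sqrt{1-r}\,z$ with $z\sim\mathsf G$. Then
$$\iota=R+\sqrt{L/2}\;\eta_r(y)+\sum_\ell\Big(y_\ell\sqrt{1-r_\ell}\,z_\ell-\frac{r_\ell}2(z_\ell^2-1)\Big).$$
Hence $|\mathbb Ee^{\mathrm i\tau\iota}|\le\prod(1+r_\ell^2\tau^2)^{-1/4}$. Esseen's inequality [14] bounds the probability of a unit interval by $C\int_{-1}^1|\mathbb Ee^{\mathrm i\tau\iota}|d\tau$. With (10), this gives (a). The same bound holds for the sum over odd $\ell$ alone, and for the sum over even $\ell$ alone.

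If $N>t$, then the odd or the even indices contribute more than $t/2$. By Kolmogorov's maximal inequality, this has probability at most $C(1+\|y^2-r\|_*)/t^2$. Condition on that class of indices and apply (a) to the other class. This gives (b).

For (c), it suffices to treat sequences along which $\beta$ and the relevant $\eta_f(y)$ converge. Any linear combination of the $\xi_f(x)$ and $(\iota-R)/\sqrt L$ has the form
$$\text{const}+\sum_\ell\big(c_\ell z_\ell+d_\ell(z_\ell^2-1)\big),\qquad \max_\ell|d_\ell|=O(L^{-1/2}).$$
Its log characteristic function differs from the Gaussian one by $O(\max|d_\ell|\cdot\mathrm{Var})=o(1)$.

The means of these variables are $\eta_{rf}$ and $\eta_r/\sqrt2$. In their covariances, summation by parts lets us replace $y_\ell^2$ by $r_\ell$. The covariances therefore tend to $\langle f,(1-r^2)f'\rangle$, $\langle f,(1-r^2)a\rangle$ and $v$. These are the moments, given $\eta$ under $P^*$, of $\xi$ and of a variable with conditional density $p$.

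The product bound also gives $|\mathbb Ee^{\mathrm it\cdot\xi+\mathrm i\tau\iota}|\le Ce^{-cL\tau^2}$ for fixed $t$ and bounded $\tau$. We finish by Stone's method [15]. Take an integrable $\psi>0$ whose Fourier transform has compact support. Fourier inversion and dominated convergence prove (c) for $\theta=e^{\mathrm it\cdot\xi+\mathrm it'T}\psi(T)$. By Lévy's theorem, the finite measures $\sqrt L\,\psi(T)\,\mathrm{Law}(\xi,T)$ converge weakly. Integrating $\theta/\psi$ against them gives (c). ∎

Since $d\mathsf G=e^{-b}\sqrt L\,e^T\,dQ_y$, part (a) gives
$$\mathsf G(T<t)\le Ce^{t-b}.\tag{15}$$
Let $w,\theta\ge0$ be bounded cylinder functions of $(\xi,\eta,\beta)$. Approximating the indicator by continuous functions in (c), and using (15) for the lower tail, gives
$$\int w\,1\{e^T<\theta\}\,d\mathsf G(x)=e^{-b}\big(\mathbb E^*[w\theta p\,|\,\eta]+o(1)\big)\tag{16}$$
uniformly over $B$-bounded codewords. By (11), the same holds with $x,\xi$ and $u,\eta$ exchanged.

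**Lemma 2.** Let $G_j$ be countably many jointly Gaussian standard variables. Let $t_j\ge t_0$ and $\Lambda=\sum_j\Pr(G_j>t_j)$. Then
$$\Pr(G_j\le t_j\text{ for all }j)\ge e^{-\Lambda}-\epsilon(t_0),$$
where $\epsilon$ is a universal function with $\epsilon(t_0)\to0$ as $t_0\to\infty$.

*Proof:* We may assume that the family is finite, that $t_0\ge2$, and that $\Lambda\le\log t_0$. Let $p_j=\Pr(G_j>t_j)$, and let $c_{jk}$ be the correlations. With independent standard $G'_j$, put
$$F(s)=\Pr\big(\sqrt s\,G_j+\sqrt{1-s}\,G_j'\le t_j\text{ for all }j\big).$$
Plackett's formula [13] states that $F'(s)=\sum_{j<k}c_{jk}\,\partial^2F/\partial t_j\partial t_k$. Each mixed derivative lies between $0$ and the bivariate normal density at $(t_j,t_k)$ with correlation $sc_{jk}$.

The standard normal density at $t_j$ is at most $2t_jp_j$. So for $c_{jk}<0$ and $s\ge\frac12$, the corresponding term is at least
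$$-\frac{4p_jp_k}{\sqrt{1-s^2}}\,|c_{jk}|t_jt_k\,e^{-s|c_{jk}|t_jt_k}\ge-\frac{3p_jp_k}{\sqrt{1-s}}.$$
With $\delta=1/t_0$, we obtain $F(1)\ge F(1-\delta)-3\Lambda^2\sqrt\delta$.

Next, $F(1-\delta)=\mathbb E\prod(1-q_j)$, where $q_j$ is the conditional exceedance probability given $(G_k)_k$. We have $\mathbb Eq_j=p_j$. Two conditionally independent copies of the $j$th variable have correlation $1-\delta$. If both exceed $t_j$, their sum exceeds $2t_j$, so $\mathbb Eq_j^2\le p_je^{-\delta t_0^2/4}$. Since $\prod(1-q_j)\ge e^{-\sum q_j}-\sum q_j^2$, Jensen's inequality gives
$$F(1)\ge e^{-\Lambda}-\Lambda e^{-t_0/4}-3\Lambda^2t_0^{-1/2}.\qquad∎$$

**Lemma 3.** Let $\theta(\xi,\eta,\beta)\ge0$ be a compactly supported cylinder function, and let $I(\theta)=\sup_{\eta,\beta}\mathbb E^*[\theta p|\eta]$. Consider countable families of $B$-bounded codewords $(y_j,b_j)$ with $\sum e^{-b_j}\le1$. Put $\mathcal A_j(\theta)=\{e^{T_j}<\theta(\xi(x),\eta(y_j),\beta_j)\}$. Uniformly over such families,
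$$\mathsf G\Big(\bigcup_j\mathcal A_j(\theta)\Big)\le1-e^{-I(\theta)}+o(1).$$

*Proof:* Let $\delta=L^{-3/8}$. Write $x=\sqrt{1-\delta^2}\,x^\circ+\delta z$, with $x^\circ$ and $z$ independent and standard. Put $\alpha_\ell=\omega_\ell\rho_\ell$, and let
$$\nabla_j=\frac{y_j-r\sqrt{1-\delta^2}\,x^\circ}{1-r}$$
be the gradient of $\iota(\cdot;y_j)$ at $\sqrt{1-\delta^2}\,x^\circ$. Since $\iota$ is quadratic,
$$T_j=\tilde T_j+E,\qquad E=\delta^2\sum_\ell\alpha_\ell(z_\ell^2-1).$$
Given $x^\circ$, the term $\tilde T_j$ is affine in $z$, with gradient $-\delta\nabla_j$.

Call $x$ *typical* if $\|x^2-1\|_*\le L^{1/8}$. Both $x$ and $x^\circ$ are typical with probability tending to one. For typical $x^\circ$, we have $\|y_j\|^2=\sum r_\ell+o(L)$ and $\|rx^\circ\|^2\le\bar r\sum r_\ell+o(L)$. Hence $\|\nabla_j\|\asymp\sqrt L$.

Fix $\epsilon>0$, and let $\theta^\epsilon=e^\epsilon\max_{\|\xi'-\xi\|\le\epsilon}\theta(\xi',\eta,\beta)$. The norm is taken over the finitely many $\xi$-arguments of $\theta$. Define
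$$\mathcal H_j=\{e^{\tilde T_j}<\theta^\epsilon(\xi(x^\circ),\eta(y_j),\beta_j)\},\qquad\mathcal E=\{|E|\le\epsilon,\ \|\xi(x)-\xi(x^\circ)\|\le\epsilon\}.$$
Then
$$\mathcal A_j(\theta)\cap\mathcal E\subset\mathcal H_j,\qquad\mathcal H_j\cap\mathcal E\subset\mathcal A_j(\theta^{2\epsilon}).$$
Since $\delta^2\sqrt L\to0$, we have $\Pr(\mathcal E|x^\circ)\to1$ uniformly over typical $x^\circ$.

Given $x^\circ$, the event $\mathcal H_j$ is empty or is a half-space $\{G_j>t_j\}$, where $G_j=\langle\nabla_j,z\rangle/\|\nabla_j\|$. Call $j$ *regular* if $x^\circ$ is typical and $L^{1/10}\le t_j\le L^{1/6}$.

*Step 1: Irregular indices can be discarded.* By (15), the events $\{T_j<-\log L\}$ have total probability $O(1/L)$. Condition on a typical $x\in\mathcal A_j(\theta)$ with $T_j\ge-\log L$. On $\mathcal E$, with $x^\circ$ typical,
$$0<G_j-t_j=O\big(\log L/(\delta\sqrt L)\big)=o(1).$$
Given $x$, we can write $z=\delta x+\sqrt{1-\delta^2}\,z'$ with $z'$ standard. Moreover,
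$$\langle\nabla\iota(x;y_j),x\rangle=\iota-R+\sum_\ell\frac{y_{j\ell}^2-r_\ell x_\ell^2}{2(1-r_\ell)}=o(L),\qquad\|\nabla\iota(x;y_j)\|=O(\sqrt L).$$
Therefore, with conditional probability tending to one,
$$\langle\nabla_j,z\rangle=\langle\nabla\iota(x;y_j),z\rangle+2\delta\sum_\ell\alpha_\ell z_\ell^2=2\delta\sum_\ell\alpha_\ell+o(\delta L).$$
This gives $t_j\asymp L^{1/8}$, so $j$ is regular. Since $\sum_j\mathsf G(\mathcal A_j(\theta))\le C$ by (15), we conclude that
$$\mathsf G\Big(\bigcup_j\mathcal A_j(\theta)\Big)\le\Pr\Big(\bigcup_{j\text{ regular}}\mathcal H_j\Big)+o(1).$$

*Step 2: The regular half-spaces have the right total mass.* Conditioning on a regular $\mathcal H_j$ changes only the component $G_j$ of $z$, and moves it by $O(L^{1/6})$ in probability. This changes $E$ by $O(\delta^2L^{2/3})=o(1)$ and $\xi(x)$ by $O(\delta L^{1/6})=o(1)$. So $\Pr(\mathcal E|\mathcal H_j,x^\circ)\to1$ uniformly. Let $\Lambda(x^\circ)=\sum_{j\text{ regular}}\Pr(\mathcal H_j|x^\circ)$. By (16),
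$$\mathbb E\Lambda(x^\circ)\le(1+o(1))\sum_j\mathsf G(\mathcal A_j(\theta^{2\epsilon}))\le I(\theta^{2\epsilon})+o(1).$$

Apply Lemma 2 given $x^\circ$, and then Jensen's inequality. This bounds the union by $1-e^{-I(\theta^{2\epsilon})}+o(1)$. As $\epsilon\to0$, $\theta^{2\epsilon}\to\theta$ uniformly. Since $\mathbb E^*[p|\eta]\le(2\pi v)^{-1/2}$, it follows that $I(\theta^{2\epsilon})\to I(\theta)$. ∎

## Appendix D. Proof of the Converse in Proposition 3

By (14), it suffices to show that every sequence of codes satisfies
$$\liminf\,(\mathbb ET+\nu_L\Phi)\ge\tfrac12\log(2\pi v)-\gamma_{\rm E}+\kappa(\mu,\nu).\tag{17}$$
Pass to a subsequence attaining the lower limit, which we may assume is not $+\infty$. Each value of $K$ gives a codebook obeying Kraft's inequality. All estimates of Appendix C are uniform, so they can be averaged over $K$.

### A. Passage to the Limit

By (15), $\Pr(T<t)\le Ce^t$. Hence $T$ is tight and its negative part is uniformly integrable.

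For a codeword, put $B_j=\|y_j^2-r\|_*+|\beta_j|$. On the event $\{|T_j|\le t,\ \|x^2-1\|_*\le t\}$, the quantity $N$ of Lemma 1(b) is at least $B_j/2-3t-1$. For large $B_j$, this event therefore has $\mathsf G$-probability at most $C_te^{-b_j}/B_j$. Summing over $j$ shows that $\|y^2-r\|_*$ and $\beta$ are tight for the selected codeword.

Along a further subsequence, $T$, $\beta$ and any countable set of statistics $\xi_f,\eta_f$ converge jointly in law. We keep the same symbols for the limits. The field $\xi$ is standard, and the limit $T$ has mean at most the lower limit of $\mathbb ET$.

The event $\{e^T<\theta\}$ is open. Lemma 3 and monotone approximation thus give
$$\Pr(e^T<\theta)\le1-e^{-I(\theta)}\tag{18}$$
for every cylinder function $\theta\ge0$ of these statistics and $\beta$.

Suppose $\theta>0$ and $I(\theta)\le1$. Applying (18) to all multiples of $\theta$ shows that $e^T/\theta$ stochastically dominates a unit exponential variable. Hence
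$$\mathbb E[T-\log\theta]\ge-\gamma_{\rm E}.\tag{19}$$
The constant $\theta=\sqrt{2\pi v}$ proves (17) when $\nu=0$. Assume from now on that $\nu>0$.

### B. Gaussian Replacement

Fix $\epsilon=\epsilon_{k_0}$. Let $H^+$ consist of the functions supported on $[\epsilon,\bar r]$, and let $a^+$ be the restriction of $a$ to that interval. Choose a space $\mathbb F^+\subset\mathbb F$ of such functions, of countable dimension. Require it to contain $a^+$ and the indicators of the bands in $[\epsilon,\bar r]$, and to be closed under multiplication by $r$ and $1/r$. Include these statistics and $\eta_r$ in the limit above.

If $f=0$ $\mu$-a.e., apply (18) to functions supported on $\{\xi_f\ne\eta_{rf}\}$. This gives $\eta_{rf}=0$ a.s., so $\eta$ is well defined on equivalence classes.

Take orthonormal $f_1,\dots,f_d\in\mathbb F^+$ whose span contains $a^+$. Let $\mathbf a$ be the coordinate vector of $a^+$, and put
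$$\boldsymbol\xi=(\xi_{f_i})_i,\qquad\mathbf m=(\eta_{rf_i})_i,\qquad\beta'=\beta-\eta_r/\sqrt2,\qquad\Gamma_{ij}=\langle f_i,(1-r^2)f_j\rangle.$$
For functions of these variables, $\mathbb E^*[\theta p|\eta]=\int\theta q\,d\boldsymbol\xi$. Here $q$ is the product of normal densities
$$q=\mathcal N(\boldsymbol\xi;\mathbf m,\Gamma)\,\mathcal N\big(\beta';\mathbf a^T(\boldsymbol\xi-\mathbf m),v_1\big),\qquad v_1=v_0+\int_{r<\epsilon}a^2(1-r^2)\,d\mu .$$
So (19) applies to $\theta=\hat q(\boldsymbol\xi|\mathbf m,\beta')/q$ for any positive continuous conditional density $\hat q$.

First take $\hat q=\mathcal N(0,I)$. This shows that $\mathbb E[-\log q]<\infty$, so $\mathbf m$ and $\beta'$ have finite second moments.

Next, let $S_1$ be the error covariance of the best affine estimate of $\boldsymbol\xi$ from $(\mathbf m,\beta')$. Take $\hat q$ Gaussian, centered at that estimate, with covariance $S_1+tI$, and let $t\downarrow0$. We obtain
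$$\mathbb ET\ge\frac12\log(2\pi v_1)-\gamma_{\rm E}+\frac12\Big(\log\frac{\det\Gamma}{\det S_1}-d+\mathbb E\|\boldsymbol\xi-\mathbf m\|_{\Gamma^{-1}}^2\Big)+\frac{\mathbf a^TS_1\mathbf a}{2v_1}.$$
Since $\|\mathbf a\|^2\le v_1$, the monotonicity noted after (8) applies. We may thus replace $S_1$ by the larger error covariance based on $\mathbf m$ alone. Centering $\mathbf m$ can only decrease the bound further.

Let $\pi$ be the zero-mean Gaussian law with the covariances of the limit $(\xi,\eta)$. We have shown that
$$\mathbb ET\ge\frac12\log(2\pi v_1)-\gamma_{\rm E}+D\big(\pi_{\boldsymbol\xi|\mathbf m}\|\mathcal N(\mathbf m,\Gamma)|\pi_{\mathbf m}\big)+\frac{\mathrm{Var}_\pi(\xi_{a^+}|\mathbf m)}{2v_1}.$$
In particular $\mathrm{Var}(\xi_f-\eta_{rf})\le C\|f\|^2$, so $\pi$ extends continuously to $H^+$. Extend it to $H$ by an independent copy of $P^*$ on the complement.

Let the span of the $f_i$ increase to $\mathbb F^+$. The divergences increase to the full conditional divergence, and the conditional variances converge. Therefore
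$$\mathbb ET\ge\tfrac12\log(2\pi v)-\gamma_{\rm E}+J_0(\pi)-O(\epsilon^2).\tag{20}$$

### C. The Perception Term

We claim that $\liminf\Phi\ge\Psi_k(\pi)$ for every $k$. Only bands in $[\epsilon,\bar r]$ matter.

For KL, apply data processing to the vector $(\eta_g)$, and then lower semicontinuity. Among laws with a given covariance, the zero-mean Gaussian is closest to $\mathcal N(0,I)$. This proves the claim.

For Wasserstein, let $u_g$ be the subvector of the $n_g$ coordinates with $r_\ell\in g$. In every coupling, the cost is at least $\sum_g(\min_g\omega)(\|u_g\|-\|x'_g\|)^2$. Also $\|u_g\|-\sqrt{n_g}-\eta_g/\sqrt2\to0$ in probability, and likewise for $x'$. Fatou's lemma and Gaussian replacement of the limiting coupling prove the claim.

Thus $\Psi(\pi)<\infty$, and $\Psi(\pi)=0$ if $\nu=\infty$. Since $\omega\ge c$ on $[\epsilon,\bar r]$, for either metric $\mathrm{cov}(\eta)-I$ is Hilbert-Schmidt.

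Let $\pi_t$ have covariance $(1-t)\,\mathrm{cov}_\pi+t\,\mathrm{cov}_{P^*}$. Its $\eta$-covariance is also bounded below, so its $\eta$-marginal has finite divergence from $P^*_\eta$. The functional $J$ is convex, being a limit of finite-dimensional functionals of the form (8) plus $\nu\Psi_k$. Hence $\pi_t$ is admissible, and
$$\kappa(\mu,\nu)\le J(\pi_t)\le(1-t)J(\pi)+tJ(P^*).$$
Let $t\to0$, combine with (20), and let $\epsilon\to0$. This proves (17). ∎

## Appendix E. Proof of Achievability in Proposition 3

Fix an admissible $\pi$ with $J(\pi)<\infty$, and a small $\tau>0$. The codes below output a vector $u\in\mathbb R^L$ and reconstruct $(\Theta\hat X)_\ell=\hat\lambda_\ell^{1/2}u_\ell$. Thus $y=\rho u$, and (12) is an equality. All randomization is included in $K$. We use Talagrand's inequality [16], $W_2^2(Q,\mathsf G)\le2D(Q\|\mathsf G)$. It shows in particular that $\Psi(\pi)<\infty$.

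### A. Two Tools

First suppose that the decoder changes $u$ to $u'$, conditionally independently of $x$. Let $w=\mathbb E\|u'-u\|^2$ and $d=D(P_{x|u}\|Q_{\rho u}|P_u)$. By (11), $\iota$ changes by
$$\sum_\ell\omega_\ell\big[2(x_\ell-\rho_\ell u_\ell)(u_\ell'-u_\ell)-\rho_\ell(u'_\ell-u_\ell)^2\big].$$
Since $\mathbb E\|\mathbb E[x|u]-\rho u\|^2\le2d$, we get
$$|\mathbb E\iota(x;\rho u')-\mathbb E\iota(x;\rho u)|\le C(\sqrt{dw}+w).\tag{21}$$

Second, there is a *fallback code* that simulates the channel $u|x\sim Q_{\rho x}$ exactly and has
$$\mathbb E\max(T,0)^2+\mathbb E\beta^2\le C.\tag{22}$$
To construct it, use the Poisson functional representation [4]. Draw independent $u_j\sim\mathsf G$, with unit-rate Poisson arrival times $t_j$. Select the index $N$ that minimizes $t_je^{-\iota(x;\rho u_j)}$. The minimum value $\zeta$ is a unit exponential, independent of $(x,u_N)$, and $u_N|x\sim Q_{\rho x}$.

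Given $(x,u_N,\zeta)$, the count $N-1$ is Poisson with mean at most $\zeta e^\iota$. Since $\mathbb Ee^{-\iota}=1$, it follows that $\Pr(\log N-\iota>t)\le4e^{-t}$.

Let $m$ be the least integer with $2^m\ge\max(N,e^\iota)$. Send $m-\lfloor R/\log2\rfloor$ by a sign bit and a Golomb code with parameter $\lceil\sqrt L\rceil$. Then send $N$ in $m$ bits. The first part costs at most $\frac12\log L+C+|m\log2-R|/\sqrt L$ nats. As $\mathbb E\iota=R$ and $\mathrm{Var}\,\iota=\sum r_\ell\le L$, (22) follows.

### B. The Output Law

If $\nu=\infty$, then $\eta$ is standard under $\pi$, and we take $\mathsf P=\mathsf G$ as the output law.

Otherwise choose a partition $\mathcal P_k$. Let $q_g$ be the increasing map that sends $\mathcal N(0,1)$ to the $\chi$ law with $n_g$ degrees of freedom. By the central limit theorem and Gaussian concentration,
$$\sqrt2\,(q_g(t)-\sqrt{n_g})\to t,\qquad|q_g(t)-\sqrt{n_g}|\le|t|+C.$$
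Draw $(\eta_g)$ from $\pi$. Give $u_g$ the norm $q_g(\eta_g+\Delta_g)$ and an independent uniform direction. Make the remaining coordinates independent and standard. Call the resulting law $\mathsf P$.

For a fixed shift, $\mathbb E\|u_g\|^2-n_g=\sqrt{2n_g}(\Delta_g+o(1))$. The left side is continuous and increasing in $\Delta_g$. So shifts $\Delta_g\to0$ can give it any prescribed bounded value.

On each band, $e_\ell\ge c$. This follows from the definition of $e_\ell$ if $s_\ell\le(1+\rho_\ell)/2$, and from (2) otherwise. We can therefore arrange that
$$\sum_\ell e_\ell(\mathbb Eu_\ell^2-1)=\Psi(\pi)+\tau.\tag{23}$$
For large $k$, and then large $L$,
$$\Phi(\mathsf P)\le\Psi(\pi)+\tau.\tag{24}$$
For KL, $\Phi(\mathsf P)$ is the divergence of the shifted vector $(\eta_g+\Delta_g)$ from $\mathcal N(0,I)$. For Wasserstein, couple the norms, keep the directions, and use $\max_g\omega/\min_g\omega\to1$.

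Let $F=d\pi_\eta/dP^*_\eta$ and $F_k=\mathbb E^*[F|(\eta_g)_{g\in\mathcal P_k}]$. Then $d\mathsf P/d\mathsf G-F_k(\eta)\to0$ in $\mathsf G$-probability. As $k\to\infty$, $F_k\to F$ in $L^1$, and $F_k\log F_k$ is uniformly integrable.

### C. The Poisson Codebook

Choose $f\in\mathbb F$ with $\mathbb E_\pi(\xi_a+\eta_a-\eta_f)^2\le\mathrm{Var}_\pi(\xi_a|\eta)+\tau^2$. Fix a sign, and let $\beta=\eta_f\pm\tau+\tau G$, with $G$ an independent standard variable.

Let $h$ be the density of $(\xi,\eta,\beta)$ with respect to $P^*\times d\beta$. Put
$$\bar h=(1-2\tau)\,\mathbb E^*[h|\eta],\qquad\theta=h/(\bar hp).$$
In the *ideal law*, $T=\log(\zeta\theta)$, with $\zeta$ an independent unit exponential. Under this law,
$$\mathbb ET\le\tfrac12\log(2\pi v)-\gamma_{\rm E}+J_0(\pi)+O(\tau),\qquad\mathbb E\beta=\pm\tau.\tag{25}$$

Approximate $h$ in $L^1$ by a compactly supported cylinder function $h'\ge0$ whose arguments include $\xi_a$ and $\eta_a$. To $\mathbb E^*[h'|\eta]$, add a small continuous compactly supported function of $\beta$ that is positive on the support of $h'$. Rescale the sum to total mass $1-2\tau$, and call it $\bar h'$. Then
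$$\theta'=h'/(\bar h'p),\qquad I'(\xi)=\int\mathbb E^*[h'|\xi]\,d\beta$$
are bounded cylinder functions.

For each length $b\in(\log2)\mathbb N$, draw codewords $u$ from a Poisson process with intensity
$$e^b\,\frac{\log2}{\sqrt L}\,\bar h'(\eta(\rho u),\beta)\,\mathsf G(du).$$
The Kraft sum has mean tending to $1-2\tau$ and variance $O(e^{-R/2})$. With probability tending to one, the codewords therefore fit into a prefix-free code together with an escape word of $\lceil\log_2(1/\tau)\rceil$ bits. If they do not fit, the encoder rejects.

The encoder selects the codeword of least cost $\zeta=e^T/\theta'$. It rejects if there is no unique minimizer. Let $\Lambda_x(\zeta)$ be the mean number of codewords of cost at most $\zeta$. By the exchanged form of (16) and a Riemann sum in $\beta$,
$$\Lambda_x(\zeta)=\zeta I'(\xi(x))+o(1),$$
uniformly for bounded $\zeta$ and bounded $\|x^2-1\|_*$.

By the Mecke formula for Poisson processes, the selected $(x,u)$ with length $b$ has law
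$$\frac{\log2}{\sqrt L}\,\bar h'\,\sqrt L\,e^T\,e^{-\Lambda_x(\zeta)}\,Q_{\rho u}(dx)\,\mathsf G(du).$$
The encoder accepts this selection with probability $\chi(\xi,\eta,\beta,T)$, where $\chi$ is a continuous cutoff with compact support in $\{h'>0\}$.

Apply Lemma 1(c), using Lemma 1(b) to discard large $\|x^2-1\|_*$. For any continuous $\psi(\beta,T)$, the measure $\mathbb E[\psi;\text{ accepted},\,u\in du]$ then has $\mathsf G$-density
$$\int\mathbb E^*\Big[h'\int_0^\infty\chi\psi\,e^{-\zeta I'}\,d\zeta\,\Big|\,\eta\Big]d\beta+o(1),\qquad T=\log(\zeta\theta').\tag{26}$$
This holds uniformly for bounded $\|r(u^2-1)\|_*$, and the densities are bounded by Lemma 1(a). Rejection for a Kraft violation has vanishing probability and does not affect the limits below.

As $h'\to h$, we have $I'\to1$ and $\bar h'\to\bar h$ in $L^1$. So $\theta'\to\theta$ in probability under the ideal law. By Scheffé's lemma, $h'e^{-\zeta I'}$ tends to $he^{-\zeta}$ in $L^1$.

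Both $T$ and $\beta$ are integrable under the ideal law, so $B\Pr(|T|+|\beta|>B-1)\to0$ as $B\to\infty$. Given $\epsilon>0$, choose $B\ge1$ large, and then choose $h'$, $\chi$ and $k$. By (26), the following can be ensured for all large $L$.

1. On acceptance, $|T|\le B$ and $|\beta|\le B$.
2. The accepted output measure $\mathsf P'$ satisfies $\|\mathsf P'-\mathsf P\|_1\le\epsilon/B$.
3. $\mathbb E[T;\text{accepted}]$ and $\mathbb E[\beta;\text{accepted}]$ are within $\epsilon$ of the ideal means.

### D. Making the Output Law Exact

Retain an accepted $u$ with probability $\min\{1,(d\mathsf P/d\mathsf P')(u)\}$, and reject otherwise. This changes the means in item 3 by at most $\epsilon$. The retained output measure is $\mathsf P-\epsilon'\mathsf P''$, where $\epsilon'\le\epsilon$ is the total rejection probability and $\mathsf P''$ is a probability law.

After a rejection, send the escape word and run the fallback code with fresh randomness, obtaining $u_0$. The decoder moves $u_0$ to the law $\mathsf P''$ by an optimal quadratic coupling. The overall output law is then exactly $\mathsf P$.

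Given rejection, $(x,u_0)$ has density at most $1/\epsilon'$ relative to its law under the Gaussian channel. By Talagrand's inequality, (21) applies with
$$d\le\log(1/\epsilon'),\qquad w\le4\log(1/\epsilon')+4D(\mathsf P''\|\mathsf G).$$
Using (22) as well, the rejection event contributes to $\mathbb ET$ at most
$$C\big(\epsilon'\log(1/\tau)+\sqrt{\epsilon'}+\epsilon'\log(1/\epsilon')+\epsilon'D(\mathsf P''\|\mathsf G)\big).$$
This tends to zero with $\epsilon$. For the last term, use $\epsilon'\mathsf P''\le\mathsf P$ and the uniform integrability of $F_k\log F_k$. The contribution of rejection to $\mathbb E\beta$ is $O(\sqrt\epsilon)+o(1)$.

For small $\epsilon$, the two signs thus give two codes with the same output law $\mathsf P$. Both satisfy the bound on $\mathbb ET$ in (25). One has $\mathbb E\beta>\tau/2$, and the other has $\mathbb E\beta<-\tau/2$.

### E. Meeting the Constraints

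Time-share these two codes so that
$$\mathbb E|M|=R+\tfrac12\log(2\pi vL)-\gamma_{\rm E}+J(\pi)+C_0\tau,$$
where $C_0$ is a large constant independent of $\tau$. This is possible because their mean lengths lie on opposite sides of $R$, at distance of order $\sqrt L$.

The perception constraint follows from (13), (23) and (24). By (2) and (23), the last sum in (12) equals $\nu_L(\Psi(\pi)+\tau)$. If $\nu=\infty$, then $\mathsf P=\mathsf G$, so the perception loss is $\sum P_\ell$ and that sum is zero. In both cases, equality in (12) gives $\bar D\le D$.

Let $L\to\infty$, then $\tau\to0$, and minimize over $\pi$. This completes the proofs of Proposition 3 and Theorem 2. ∎

## Appendix F. Proof of Theorem 3

The product source satisfies (7) for a fixed $A$. Taking products multiplies $R$ and $V$ by $n$ and leaves $\kappa$ unchanged. So the first formula follows from Theorem 2.

For the per-letter constraint, apply (13) to each letter and use $\Phi\ge0$. This gives (14) without its last term. The constant test function in (19) then proves the lower bound.

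For the upper bound, use Appendix E with the law $\pi_0$ of (9), for which $J_0=0$. Take bands that isolate the positive atoms of $\mu$. In place of (23), choose the shifts so that $\mathbb E\|u_g\|^2=n_g$. Time-share so that
$$\mathbb E|M|=nR+\tfrac12\log(2\pi nV)-\gamma_{\rm E}+C_0\tau.$$
It remains to correct the law of each letter.

A letter has $d_g=n_g/n$ coordinates in band $g$. Write $\|u_g\|^2=n_g(1+t_g)$, and condition on $\max_g|\eta_g|\le\log n$. The complementary event has probability smaller than every power of $1/n$. On the conditioning event, $|t_g|\le Cn^{-1/2}\log n$, and the mean of $t_g$ is $O(n^{-2})$.

Given the norms, the band coordinates $z$ of a letter have density
$$\prod_g\frac{1+O(1/n)}{(2\pi(1+t_g))^{d_g/2}}\Big(1-\frac{\|z_g\|^2}{n_g(1+t_g)}\Big)_+^{(n_g-d_g-2)/2}.$$
This is at most $Ce^{-\|z\|^2/3}$ everywhere. For $\|z\|\le\log n$, its ratio to the standard normal density is
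$$1+\tfrac12\sum_gt_g(\|z_g\|^2-d_g)+O(n^{-1}\log^6n).$$
Averaging over the norms removes the linear term, up to a negligible error. The conditioned letter law therefore has $\chi^2$-divergence $O(n^{-3/2})$ from the standard Gaussian. By Talagrand's inequality, the unconditioned letter law is within squared Wasserstein distance $O(n^{-3/2})$ of it.

Let the decoder transport each letter to the standard Gaussian law. The per-letter perception constraint then holds exactly, also when $P=0$. In (21), we have $w=O(n^{-1/2})$ and
$$d=I(x;u)-\mathbb E\iota\le\mathbb E[|M|-\iota]=O(\log n).$$
So $\mathbb E\iota$ changes by $o(1)$. The last sum in (12) is now zero, and equality in (12) gives the distortion constraint. Letting $\tau\to0$ completes the proof. ∎
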